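# A connected submaximal Tychonoff space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct in ZFC a dense connected subspace of the cube $[0,1]^{2^{\mathfrak c}}$ in which every dense set is open. This space has no two disjoint dense subsets. It therefore solves, in the negative, the problem of whether every infinite connected regular (or Tychonoff) space is resolvable. The space has the least possible cardinality $\mathfrak c$, and each of its continuous self-maps is constant or the identity. We also obtain an infinite regular submaximal space on which every continuous real-valued function is constant.

## 1. Introduction

We work in ZFC. Regular and Tychonoff spaces are assumed to be $T_1$.

A space is *$\nu$-resolvable* if it has $\nu$ pairwise disjoint dense subsets. Following Hewitt [10], it is *resolvable* if it is 2-resolvable, and *irresolvable* otherwise. A space is *submaximal* if every dense subset is open. Every nonempty submaximal space is irresolvable. A space is *strongly rigid* if each of its continuous self-maps is constant or the identity. We write $d(X)$ for the density of $X$, and $\Delta(X)$ for the least cardinality of a nonempty open subset of $X$.

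Van Douwen asked the following question (see [18]).

> Is there a connected (completely) regular space without disjoint dense subsets?

The problem is also posed in the surveys [3] and [17]. Lipin [15, Section 6] lists it as open for both regular and Tychonoff spaces.

### Previously known results

**Hausdorff examples.** Connected irresolvable Hausdorff spaces were constructed by Padmavally [16] in 1953 and by Anderson [1]. Simon [19] and Guthrie, Stone and Wage [9] constructed maximal connected refinements of the real line. These are submaximal and functionally Hausdorff.

**Positive results.** Costantini [4] proved that regular locally connected spaces without isolated points are $\omega$-resolvable. Locally connected spaces without isolated points are $\mathfrak c$-resolvable if they are Tychonoff (Yaschenko, see [15]) or just functionally Hausdorff (Dehghani and Karavan [5]). Juhász and van Mill [12] studied spaces with a $\pi$-base of connected sets. They asked whether every nowhere zero-dimensional Tychonoff space is resolvable [12, Problem 3.2].

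**Regular submaximal spaces.** Van Douwen [6] constructed a countable regular submaximal space without isolated points. Juhász, Soukup and Szentmiklóssy [13] found dense submaximal subspaces of Cantor cubes. Lipin [15] found them in suitable powers of every nontrivial $T_1$ space. These theorems do not provide connectedness.

**The closest results for connected regular spaces** are due to Lipin [15].

- If $2^{\mathfrak c}=2^{\mathfrak c^+}$, there is a connected Tychonoff space with $\Delta=\mathfrak c^+$ that is not $\mathfrak c^+$-resolvable.
- If $2^{\omega_1}=2^{\omega_2}$, there is a regular space with $\Delta=\omega_2$ that is not $\omega_2$-resolvable and on which all continuous real-valued functions are constant.

### New results

We obtain failure of 2-resolvability, with no additional axioms.

**Theorem A.** *The cube $[0,1]^{2^{\mathfrak c}}$ has a dense subspace of cardinality $\mathfrak c$ that is connected, submaximal and strongly rigid. In particular, there is an infinite connected irresolvable Tychonoff space.*

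**Theorem B.** *There is an infinite regular submaximal space on which every continuous real-valued function is constant.*

Both follow from one general statement.

**Theorem C.** *Let $L$ be a connected Hausdorff space with more than one point. Let $\mu,\kappa$ be infinite cardinals with $d(L)\le\mu$ and $|L|\le\kappa=\kappa^\mu$. Then $L^{2^\kappa}$ has a dense subspace $X$ with the following properties.*

1. *$X$ is submaximal and $|X|=\Delta(X)=\kappa$.*
2. *$X\setminus N$ is connected whenever $|N|<\kappa$.*
3. *If every continuous function $L\to\mathbb R$ is constant, then so is every continuous function $X\to\mathbb R$.*
4. *$X$ is strongly rigid.*

For Theorem A, take $L=[0,1]$, $\mu=\omega$ and $\kappa=\mathfrak c$. For Theorem B, let $L$ be an infinite regular space on which all continuous real-valued functions are constant. Such a space exists by Hewitt [11] and is necessarily connected. Take $\mu=|L|$ and $\kappa=2^\mu$.

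### Method and credits

Our proof of strong rigidity draws on the construction of countable strongly rigid Hausdorff spaces by Banakh and Stelmakh [2]. They fix witnesses to connectedness in advance, and then refine the topology using maximal filters in a way that keeps those witnesses. The filters are Rudin–Keisler incomparable, which forces a continuous self-map to be locally constant off its fixed points. The absence of cut points then gives strong rigidity.

We follow this rigidity argument, with the traces of one filter on disjoint "boxes" in place of their incomparable ultrafilters. Their reason for connectedness is that any two nonempty open sets have intersecting closures, which is incompatible with regularity. The main new ingredient is a replacement for it. We show that the projection of our space to any $\mu$ coordinates contains a dense "iterated comb" made of copies of $L$ (Lemma 6). The ideal of Section 2 and the choice of coordinates in Section 4 are designed to produce these combs.

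We use two other known ideas. The incomparability step in Lemma 3 adapts Kunen's argument with independent sets [14]. Making a set open by altering a coordinate function off that set is a device from [13] and [15].

The only nontrivial result quoted in the proof of Theorem C is the following [7, Theorem 2.3.17].

**Fact.** *If $d(L)\le\mu$ and $\mu$ is infinite, then every family of pairwise disjoint nonempty open sets in a power of $L$ has size at most $\mu$.* The same then holds in every dense subspace of that power.

## 2. Independent functions and null sets

Fix $L,\mu,\kappa$ as in Theorem C and put $\lambda=2^\kappa$. Note that $\mu^+\le 2^\mu\le\kappa<\lambda$. Fix distinct points $o,o'\in L$.

The first lemma is classical [8].

**Lemma 1.** *There are a set $X$ of size $\kappa$, a set $I$ of size $\lambda$, and functions $g_i:X\to L$ for $i\in I$, with the following property. For every $A\subseteq I$ with $|A|\le\mu$ and every $p:A\to L$, there are $\kappa$ points $x\in X$ such that $g_i(x)=p(i)$ for all $i\in A$.*

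*Proof.* Let $I=\mathcal P(\kappa)$. Let $X$ consist of the triples $(a,u,\gamma)$ such that $a\subseteq\kappa$ has size at most $\mu$, $u$ is a function from at most $\mu$ subsets of $a$ into $L$, and $\gamma<\kappa$. Since $\kappa^\mu=\kappa$, we have $|X|=\kappa$. Put $g_i(a,u,\gamma)=u(i\cap a)$ if this is defined, and $g_i(a,u,\gamma)=o$ otherwise.

Given $A$ and $p$, choose $a$ of size at most $\mu$ such that the sets $i\cap a$, $i\in A$, are distinct. Define $u(i\cap a)=p(i)$. Then $(a,u,\gamma)$ is as required for every $\gamma<\kappa$. ∎

Split $I$ into disjoint sets $\Lambda$ and $\Theta$, both of size $\lambda$. Put
$$g=(g_\alpha)_{\alpha\in\Lambda}:X\to L^\Lambda .$$
The indices in $\Theta$ are needed only for strong rigidity.

The *support* of an $L$-valued function $p$ is $\operatorname{supp}p=\{\alpha\in\operatorname{dom}p:p(\alpha)\ne o\}$. A *condition* is an $L$-valued function $p$ such that
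$$\operatorname{dom}p\subseteq\Lambda,\qquad |\operatorname{dom}p|\le\mu,\qquad \operatorname{supp}p\text{ is finite}.$$
For a condition $p$, put
$$[p]=\{x\in X:g_\alpha(x)=p(\alpha)\text{ for all }\alpha\in\operatorname{dom}p\}.$$
The domain of a condition can be enlarged by any set of at most $\mu$ indices from $\Lambda$, by giving the new indices the value $o$.

A set $S\subseteq X$ is *large at $p$* if $|S\cap[q]|=\kappa$ for every condition $q\supseteq p$. It is *positive* if it is large at some condition, and *null* otherwise. Thus $S$ is null exactly when every condition has an extension $q$ with $|S\cap[q]|<\kappa$.

The following facts are immediate and will be used without comment.

- The null sets are closed under subsets and finite unions. (For a union of two sets, extend twice.)
- Every set of size less than $\kappa$ is null, while $X$ is large at every condition.
- If $S$ is large at $p$, then it is large at every extension of $p$.
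- If $S$ is large at $p$ and $|N|<\kappa$, then every superset of $(S\cap[p])\setminus N$ is large at $p$.

The next lemma says that the largeness of a given set depends on few coordinates.

**Lemma 2.** *For every $S\subseteq X$ there is $s(S)\subseteq\Lambda$ with $|s(S)|\le\kappa$ such that, whenever $S$ is large at $p$, it is large at $p{\restriction}s(S)$.*

*Proof.* For each condition $q$ at which $S$ is not large, choose a condition $r(q)\supseteq q$ with $|S\cap[r(q)]|<\kappa$. Define an increasing sequence $(s_\nu)_{\nu\le\mu^+}$ by starting with $s_0=\emptyset$, taking unions at limits, and putting
$$s_{\nu+1}=s_\nu\cup\bigcup\{\operatorname{dom}r(q):\operatorname{dom}q\subseteq s_\nu,\ S\text{ is not large at }q\}.$$
At most $\kappa^\mu=\kappa$ conditions have their domain inside a given set of size at most $\kappa$. Since $\mu^+\le\kappa$, the set $s=s_{\mu^+}$ has size at most $\kappa$.

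Let $p$ be a condition, and suppose that $S$ is not large at $q=p{\restriction}s$. By the regularity of $\mu^+$, the domain of $q$ lies in some $s_\nu$ with $\nu<\mu^+$. Hence $\operatorname{dom}r(q)\subseteq s$, so $r(q)$ and $p$ agree on their common domain. Then $p\cup r(q)$ is a condition extending $p$, and $|S\cap[p\cup r(q)]|<\kappa$. So $S$ is not large at $p$. Thus $s(S)=s$ works. ∎

Fix such sets $s(S)$. We may and do take $s(\emptyset)=s(X)=\emptyset$.

## 3. The filter

A *basic set* is a product $B=\prod_{\alpha\in\Lambda}B_\alpha$ of nonempty open subsets of $L$ with $B_\alpha\neq L$ for only finitely many $\alpha$. These finitely many $\alpha$ are the *restricted coordinates* of $B$.

A *box* is a set $g^{-1}[B]\subseteq X$ with $B$ basic. If two boxes meet, their intersection is a box. Every box contains $[p]$ for some condition $p$ with finite domain.

**Lemma 3.** *There is a filter $\mathcal D$ on $X$ that contains the complements of all null sets and has the following properties.*

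- **(F1)** *$D\cap W$ is positive for every $D\in\mathcal D$ and every box $W$.*
- **(F2)** *If $S\subseteq X$ and $S\notin\mathcal D$, then $S\cap D\cap W=\emptyset$ for some $D\in\mathcal D$ and some box $W$.*
- **(F3)** *For every function $h:X\to X$ and all disjoint boxes $W,W'$, there are a box $V\subseteq W$ and a set $D\in\mathcal D$ such that $h[V\cap D]\cap W'\cap D=\emptyset$.*

Property (F3) is our version of Rudin–Keisler incomparability. It is used only in Section 6.

*Proof.* For $\theta\in\Theta$ put $R_\theta=g_\theta^{-1}(o)$. For $T\subseteq\Theta$, a *$T$-cell* is a finite intersection of sets of the form $R_\theta$ or $X\setminus R_\theta$, with distinct indices $\theta\in T$. The empty intersection $X$ counts as a $T$-cell.

Call a pair $(\mathcal F,T)$ *good* if $\mathcal F$ is a filter on $X$ containing the complements of all null sets, $T\subseteq\Theta$, and
$$D\cap U\cap R\ne\emptyset\quad\text{for every }D\in\mathcal F,\text{ every box }U\text{ and every }T\text{-cell }R.$$
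If $U$ is a box and $R$ is a $\Theta$-cell, then by Lemma 1 the set $U\cap R$ is large at any condition $p$ with $[p]\subseteq U$. So the filter $\mathcal F_0$ of complements of null sets gives a good pair $(\mathcal F_0,\Theta)$.

*One step.* Let $(\mathcal F,T)$ be good with $T\neq\emptyset$, and let $h,W,W'$ be as in (F3). Pick $\theta\in T$. We first find a box $V\subseteq W$, a set $G\subseteq X$, a set $G'\in\{R_\theta,X\setminus R_\theta\}$ and a cofinite subset $T'$ of $T\setminus\{\theta\}$ such that:

- (i) $D\cap U\cap R\cap G\neq\emptyset$ for every $D\in\mathcal F$, every box $U\subseteq V$ and every $T'$-cell $R$;
- (ii) $h[V\cap G]\cap G'=\emptyset$.

If (i) holds for $V=W$, $G=h^{-1}[R_\theta]$ and $T'=T\setminus\{\theta\}$, use these and put $G'=X\setminus R_\theta$.

Otherwise there are $D_0\in\mathcal F$, a box $V\subseteq W$ and a $(T\setminus\{\theta\})$-cell $Q$ with
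$$D_0\cap V\cap Q\cap h^{-1}[R_\theta]=\emptyset.$$
Put $G=D_0\cap Q$ and $G'=R_\theta$, so that (ii) holds. Obtain $T'$ from $T$ by removing $\theta$ and the finitely many indices used in $Q$. Then (i) holds, because $R\cap Q$ is a $T$-cell for every $T'$-cell $R$.

In either case put
$$H=(V\cap G)\cup(W'\cap G')\cup\bigl(X\setminus(V\cup W')\bigr),$$
and let $\mathcal F'$ be generated by $\mathcal F\cup\{H\}$. To see that $(\mathcal F',T')$ is good, take $D\in\mathcal F$, a box $U$ and a $T'$-cell $R$. We need $D\cap H\cap U\cap R\neq\emptyset$.

- If $U$ meets $V$, apply (i) to the box $U\cap V$.
- If $U$ meets $W'$, apply the goodness of $(\mathcal F,T)$ to the box $U\cap W'$ and the $T$-cell $R\cap G'$.
- Otherwise $U\subseteq H$, and the goodness of $(\mathcal F,T)$ applies directly.

Since $V\cap W'=\emptyset$, we have $V\cap H=V\cap G$ and $W'\cap H=W'\cap G'$. By (ii), the box $V$ and the set $H\in\mathcal F'$ witness (F3) for $(h,W,W')$.

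*The recursion.* There are at most $\lambda$ triples $(h,W,W')$. Starting from $(\mathcal F_0,\Theta)$, treat them one at a time in a recursion of length at most $\lambda$. At limit stages take the union of the filters and the intersection of the index sets; this preserves goodness. Before a stage $\xi<\lambda$, at most $|\xi|+\omega<\lambda$ indices have been removed, so the next step is possible.

Every member of the resulting filter meets every box. By Zorn's lemma, extend it to a filter $\mathcal D$ that is maximal with this property. Then (F3) still holds, and (F2) follows from maximality. Finally, if $D\in\mathcal D$ and $D\cap W$ were null for a box $W$, then $D\setminus(D\cap W)$ would be a member of $\mathcal D$ missing $W$. This proves (F1). ∎

## 4. The space

We now alter some of the functions $g_\alpha$ so that the members of $\mathcal D$ become open.

List all pairs $(D,x)$ with $x\in D\in\mathcal D$ as $(D_\xi,x_\xi)$, $\xi<\lambda$, allowing repetitions. Let $\mathcal B_\xi$ be the Boolean algebra of subsets of $X$ generated, under finite operations, by the sets $D_\eta\setminus\{x_\eta\}$ with $\eta\le\xi$. Recursively choose
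$$\alpha_\xi\in\Lambda\setminus\Bigl(\{\alpha_\eta:\eta<\xi\}\cup\bigcup_{S\in\mathcal B_\xi}s(S)\Bigr).$$
This is possible because the excluded set has size at most $\kappa+|\xi|<\lambda$.

For $\alpha=\alpha_\xi$, put $M_\alpha=D_\xi\setminus\{x_\xi\}$ and
$$f_\alpha(x)=\begin{cases}g_\alpha(x)&\text{if }x\in M_\alpha,\\ o'&\text{if }x=x_\xi,\\ o&\text{if }x\notin D_\xi.\end{cases}$$
Call the other indices $\alpha\in\Lambda$ *unaltered*, and for them put $M_\alpha=X$ and $f_\alpha=g_\alpha$. In all cases $M_\alpha\in\mathcal D$, and $f_\alpha=g_\alpha$ on $M_\alpha$.

Order $\Lambda$ linearly by $\prec$ as follows. The unaltered indices come first, in any order. They are followed by the indices $\alpha_\xi$ in the order of $\xi$. The purpose of our choice of indices is this property:

> **(∗)** If $Y$ is a finite Boolean combination of sets $M_\beta$ with $\beta\preceq\alpha$, then $s(Y)\subseteq\{\gamma:\gamma\prec\alpha\}$.

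Indeed, if $\alpha$ is unaltered, then $Y\in\{\emptyset,X\}$ and $s(Y)=\emptyset$. If $\alpha=\alpha_\xi$, then for every $\zeta\ge\xi$ we have $Y\in\mathcal B_\zeta$, and hence $\alpha_\zeta\notin s(Y)$.

Let $f=(f_\alpha)_{\alpha\in\Lambda}:X\to L^\Lambda$. This map is injective. If $x\ne y$, then $(X\setminus\{y\},x)=(D_\xi,x_\xi)$ for some $\xi$, and so $f_{\alpha_\xi}(x)=o'\neq o=f_{\alpha_\xi}(y)$.

**From now on, $X$ carries the topology that makes $f$ an embedding.**

For a basic set $B$, let $M_B\in\mathcal D$ be the intersection of the sets $M_\alpha$ over the restricted coordinates $\alpha$ of $B$. Then
$$f^{-1}[B]\cap M_B=g^{-1}[B]\cap M_B.\tag{1}$$

**Lemma 4.**

- (a) *$f[X]$ is dense in $L^\Lambda$, and every nonempty open subset of $X$ is positive.*
- (b) *Every $D\in\mathcal D$ is open and dense in $X$, and $X\setminus D$ is closed and discrete. In particular, every set of size less than $\kappa$ is closed and discrete.*
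- (c) *For every $D\in\mathcal D$ and every box $W$, the set $D\cap W$ has nonempty interior.*
- (d) *Every dense subset of $X$ belongs to $\mathcal D$.*

*Proof.* By (1) and (F1), the set $D\cap f^{-1}[B]$ is positive for every $D\in\mathcal D$ and every basic $B$. This proves (a) and shows that the members of $\mathcal D$ are dense.

Let $x\in D\in\mathcal D$, say $(D,x)=(D_\xi,x_\xi)$. Then
$$x\in f_{\alpha_\xi}^{-1}[L\setminus\{o\}]\subseteq D.$$
So $D$ is open. Every superset of $D$ is also in $\mathcal D$, so every subset of $X\setminus D$ is closed. This proves (b).

If $W=g^{-1}[B]$, then by (1) the set $D\cap W$ contains $D\cap M_B\cap f^{-1}[B]$, which is open and nonempty. This proves (c).

By (F2) and (c), a set that is not in $\mathcal D$ misses a nonempty open set. This proves (d). ∎

Thus $X$ is submaximal and homeomorphic to a dense subspace of $L^{2^\kappa}$. Positive sets have size $\kappa$, so $\Delta(X)=\kappa$. This proves Theorem C(1).

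## 5. Connectedness

For $A\subseteq\Lambda$, let $\pi_A:L^\Lambda\to L^A$ be the projection, and put $f_A=\pi_A\circ f$.

The next lemma is a standard factorization theorem, of the kind due to Bockstein and Arhangel'skii. We include its proof.

**Lemma 5.** *Let $Z$ be dense in $L^\Lambda$ and let $\varphi:Z\to\mathbb R$ be continuous. Then there are $A\subseteq\Lambda$ with $|A|\le\mu$ and a continuous $\psi:\pi_A[Z]\to\mathbb R$ such that $\varphi=\psi\circ\pi_A$ on $Z$.*

*Proof.* For each open interval $J$ with rational endpoints, choose an open set $U_J\subseteq L^\Lambda$ with $U_J\cap Z=\varphi^{-1}[J]$. Choose also a maximal disjoint family of basic subsets of $U_J$. Its union is dense in $U_J$, and by the Fact it has at most $\mu$ members.

Let $A$ consist of the restricted coordinates of all members of all these families. Then $|A|\le\mu$, and each $\overline{U_J}$ is the preimage under $\pi_A$ of a closed subset of $L^A$.

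Suppose that $x\in Z$ and $\varphi(x)\in J$. Then $\pi_A[U_J]$ is an open neighbourhood of $\pi_A(x)$. If $y\in Z$ and $\pi_A(y)\in\pi_A[U_J]$, then $y\in\overline{U_J}=\overline{U_J\cap Z}$, and hence $\varphi(y)\in\overline J$. Since $J$ can be arbitrarily short, the formula $\psi(\pi_A(x))=\varphi(x)$ gives a well-defined continuous function. ∎

For $A\subseteq\Lambda$ with $|A|\le\mu$, define
$$E_A=\{t\in L^A:\operatorname{supp}t\text{ is finite and }f_A^{-1}(t)\text{ is positive}\}.$$

**Lemma 6 (comb lemma).**

- (a) *$E_A$ is dense in $L^A$.*
- (b) *Let $t\in E_A$ have nonempty support, and let $\alpha$ be the $\prec$-largest element of $\operatorname{supp}t$. For $z\in L$, let $t^z$ be obtained from $t$ by changing its value at $\alpha$ to $z$. Then $t^z\in E_A$ for every $z\in L$.*

*Proof.* The set $N_A=\{x_\xi:\alpha_\xi\in A\}$ has size at most $\mu<\kappa$. For $x\in X\setminus N_A$ and $\beta\in A$ we have
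$$f_\beta(x)=\begin{cases}g_\beta(x)&\text{if }x\in M_\beta,\\ o&\text{if }x\notin M_\beta.\end{cases}\tag{2}$$

(a) Let $O\subseteq L^A$ be open and nonempty. By Lemma 4(a), the set $f_A^{-1}[O]$ is large at some condition $p$. We may assume that $A\subseteq\operatorname{dom}p$. The set
$$S=(f_A^{-1}[O]\cap[p])\setminus N_A$$
is positive. By (2), we have $f_\beta(x)\in\{p(\beta),o\}$ for all $x\in S$ and $\beta\in A$. Since $p$ has finite support, $f_A$ takes only finitely many values on $S$, and each of them has finite support. As $S$ is not a finite union of null sets, one of these values has a positive fibre. That value lies in $O\cap E_A$.

(b) Choose a condition $p$ with $A\subseteq\operatorname{dom}p$ at which $f_A^{-1}(t)$ is large. Then
$$S=(f_A^{-1}(t)\cap[p])\setminus N_A$$
is large at $p$, and in particular nonempty. Put $K=\operatorname{supp}t$ and $F=A\cap\operatorname{supp}p$. Both sets are finite.

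Let $x\in S$ and $\beta\in A$. By (2), we have $t(\beta)=p(\beta)$ if $x\in M_\beta$, and $t(\beta)=o$ if $x\notin M_\beta$. Consequently:

- if $\beta\in K$, then $x\in M_\beta$ and $t(\beta)=p(\beta)$;
- if $\beta\in F\setminus K$, then $x\notin M_\beta$.

Hence $S$ is contained in the set
$$Y=\bigcap_{\beta\in K}M_\beta\ \setminus\bigcup_{\beta\in F\setminus K,\ \beta\prec\alpha}M_\beta ,$$
and so $Y$ is large at $p$. All indices in the definition of $Y$ are $\preceq\alpha$. By (∗), all elements of $s(Y)$ are $\prec\alpha$.

Given $z\in L$, define a condition $q$ with the same domain as $p$ by
$$q(\gamma)=\begin{cases}p(\gamma)&\text{if }\gamma\prec\alpha,\\ z&\text{if }\gamma=\alpha,\\ o&\text{if }\gamma\succ\alpha.\end{cases}$$
Then $q$ extends $p{\restriction}s(Y)$. By Lemma 2, $Y$ is large at $q$. So $(Y\cap[q])\setminus N_A$ is positive.

Let $x\in(Y\cap[q])\setminus N_A$ and $\beta\in A$. We compute $f_\beta(x)$ from (2).

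- If $\beta\prec\alpha$ and $\beta\in K$, then $x\in M_\beta$, so $f_\beta(x)=p(\beta)=t(\beta)$.
- If $\beta\prec\alpha$ and $\beta\in F\setminus K$, then $x\notin M_\beta$, so $f_\beta(x)=o=t(\beta)$.
- If $\beta\prec\alpha$ and $\beta\notin F\cup K$, then $g_\beta(x)=p(\beta)=o$, so $f_\beta(x)=o=t(\beta)$.
- If $\beta=\alpha$, then $x\in M_\alpha$, so $f_\alpha(x)=z$.
- If $\beta\succ\alpha$, then $g_\beta(x)=o$, so $f_\beta(x)=o=t(\beta)$.

Thus $f_A(x)=t^z$. The fibre of $t^z$ therefore contains a positive set, and $t^z\in E_A$. ∎

**Proof of Theorem C(2) and C(3).** Let $C\subseteq\mathbb R$ be a set such that every continuous map $L\to C$ is constant. Let $N\subseteq X$ have size less than $\kappa$. We show that every continuous map $\varphi:X\setminus N\to C$ is constant. Taking $C=\{0,1\}$ then gives C(2). Taking $C=\mathbb R$ and $N=\emptyset$ gives C(3).

By Lemma 4, $f[X\setminus N]$ is dense in $L^\Lambda$. By Lemma 5, there are a set $A$ of size at most $\mu$ and a continuous map $\psi:f_A[X\setminus N]\to C$ with $\varphi=\psi\circ f_A$ on $X\setminus N$. A positive fibre cannot be contained in $N$, so
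$$E_A\subseteq f_A[X\setminus N].$$

Let $t\in E_A$ have nonempty support. By Lemma 6(b), $z\mapsto\psi(t^z)$ is a well-defined continuous map $L\to C$. It is therefore constant, and so $\psi(t)=\psi(t^o)$. The point $t^o$ lies in $E_A$, and its support has one element fewer than that of $t$.

Repeating this step finitely many times gives $\psi(t)=\psi(\bar o)$, where $\bar o\in L^A$ is the constant function with value $o$. So $\psi$ is constant on $E_A$. By Lemma 6(a) and continuity, $\psi$ is constant. Hence $\varphi$ is constant. ∎

## 6. Strong rigidity

**Proof of Theorem C(4).** Let $h:X\to X$ be continuous and not the identity. Since $X$ is Hausdorff, the nonempty set $U=\{x\in X:h(x)\neq x\}$ is open.

*Step 1: every nonempty open set $U_0\subseteq U$ has a nonempty open subset on which $h$ is constant.*

Pick $x\in U_0$. By the Hausdorff property and continuity, there are disjoint basic sets $B,B'$ with
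$$x\in f^{-1}[B]\subseteq U_0,\qquad h[f^{-1}[B]]\subseteq f^{-1}[B'].$$
Apply (F3) to $h$ and the disjoint boxes $W=g^{-1}[B]$ and $W'=g^{-1}[B']$. We obtain a box $V\subseteq W$ and a set $D\in\mathcal D$ with
$$h[V\cap D]\cap W'\cap D=\emptyset.$$
Shrinking $D$, we may assume that $D\subseteq M_B\cap M_{B'}$.

By Lemma 4(c), $V\cap D$ contains a nonempty open set $O$. By (1), we have $O\subseteq f^{-1}[B]\subseteq U_0$. Using (1) again,
$$h[O]\cap D\subseteq f^{-1}[B']\cap D=W'\cap D.$$
But $h[O]$ misses $W'\cap D$, so $h[O]\subseteq X\setminus D$. The set $X\setminus D$ is discrete by Lemma 4(b). Hence $h$ is locally constant on $O$.

*Step 2: $h$ is locally constant on $U$.*

Take a maximal disjoint family of nonempty open subsets of $U$ on each of which $h$ is constant. By Step 1, its union is dense in $U$. By the Fact, it has at most $\mu$ members. So the set $P$ of values of $h$ on this union has size at most $\mu<\kappa$. By Lemma 4(b), $P$ is closed and discrete. Continuity gives $h[U]\subseteq P$, and Step 2 follows.

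*Step 3: $h$ is constant.*

We conclude as in [2]. Pick $c\in U$ and put $y=h(c)$. The set $h^{-1}(y)\setminus\{y\}$ contains $c$ and is closed in $X\setminus\{y\}$. It lies in $U$, so it is open by Step 2. By Theorem C(2), $X\setminus\{y\}$ is connected. Hence $h$ has the constant value $y$ on the dense set $X\setminus\{y\}$, and therefore on $X$. ∎

This completes the proof of Theorem C, and with it the proofs of Theorems A and B.

## 7. Consequences and limits

**The cardinality is optimal.** A connected Tychonoff space with more than one point maps continuously onto $[0,1]$. So the cardinality $\mathfrak c$ in Theorem A cannot be lowered. By Costantini's theorem [4], the example cannot be made locally connected.

**The problem of Juhász and van Mill.** A space is *nowhere zero-dimensional* if none of its nonempty open subspaces is zero-dimensional. The space $X$ of Theorem A has this property. Indeed, suppose that $U$ is a nonempty zero-dimensional open subspace. By regularity, choose a nonempty open set $V\neq X$ with $\overline V\subseteq U$. A nonempty clopen subset of $U$ contained in $V$ is then a proper clopen subset of $X$, which is impossible. So [12, Problem 3.2] has a negative answer.

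**Pseudocompact spaces.** In [15], a space is called pseudocompact if all its continuous real-valued functions are bounded. It is asked there whether every regular, or every Tychonoff, pseudocompact space without isolated points is resolvable. With this definition, Theorem B answers the regular case in the negative. Our results do not settle the Tychonoff case of that question.
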